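# Soft Inclusions and the Undecidability of Product EL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The description logic EL is a small ontology language in which subsumption is decidable in polynomial time. Its fuzzy versions attach degrees to axioms and interpret conjunction by a continuous t-norm. Of the three basic t-norms, the minimum keeps subsumption tractable and the Łukasiewicz t-norm makes it undecidable. The case of the product has remained open. We settle it. As in the work of Pimentel, Olarte and Nigam on soft constraints, degrees are levels in a c-semiring, and the promotion rule of a modality compares products of levels. We obtain (1) a five-rule calculus that captures subsumption in product EL in the limit, and (2) a proof that the limit cannot be removed. Subsumption is $\Pi^0_2$-complete, already for one fixed ontology with a single role and no degree other than 1. The lower bound extends to every continuous t-norm except the minimum, which is therefore the only one with a decidable subsumption problem.

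**Keywords:** Fuzzy Description Logics, Soft Constraints, Proof Theory, Undecidability

## 1 Introduction

A proof system for a graded formalism explains how degrees propagate, and it can also reveal what the formalism is able to compute. An example is the account of soft constraints by Pimentel, Olarte and Nigam (2014). They label the exponentials of linear logic with elements of a c-semiring. When multiplication is not idempotent, as with probabilities, they guard the promotion rule by the *product* of the labels in the context, so that every use of a hypothesis counts. Here we study a similar rule for ontologies.

The logic EL has only conjunction and existential restriction. It underlies large biomedical ontologies, and its subsumption problem is polynomial (Baader, Brandt and Lutz 2005). Fuzzy EL represents vague concepts by values in $[0,1]$. Subsumption stays polynomial under the minimum t-norm (Mailis et al. 2012) and is undecidable under the Łukasiewicz t-norm (Borgwardt, Cerami and Peñaloza 2017). For the product t-norm, the qualitative problem of *positive* subsumption is polynomial (Borgwardt and Peñaloza 2013). Subsumption itself was left open in this line of work, and we know of no later solution. Our main contribution is to prove that it is undecidable and to determine its exact degree.

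An existential restriction obeys a promotion rule with a product side condition. That rule is the only modal principle needed for completeness, which gives the upper bound. The lower bound can also be phrased in terms of it. If an ontology closes a cycle of inclusions through a promotion whose side condition has slack, then a role must take the value 1 and a whole vector of degrees is copied exactly to a successor. Ontologies can thus evaluate polynomials.

**Organization.** Section 2 recalls fuzzy EL. Section 3 introduces the calculus and states its adequacy (Theorem 1). Section 4 gives the lower bound (Theorem 3), the classification of all continuous t-norms (Theorem 4) and some consequences. Section 5 discusses related work. The proofs of the three theorems are in the appendices.

## 2 Fuzzy Description Logics

### 2.1 The language of EL

**Definition 1 (Syntax).** Concepts are built from concept names $A$ and role names $r$ by
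$$C,D ::= A \mid \top \mid C\sqcap D \mid \exists r.C .$$
A *soft inclusion* is an expression $C\sqsubseteq_a D$ with a rational *level* $a\in(0,1]$. A *TBox* is a finite set of soft inclusions. It is *crisp* if all its levels are 1.

We omit the level 1. We write $C^n$ for the conjunction of $n$ copies of $C$, with $C^0=\top$, and read $\exists r.C^n$ as $\exists r.(C^n)$.

### 2.2 Levels in a c-semiring

A *c-semiring* is a commutative semiring with idempotent addition whose multiplicative unit is absorbing for addition (Bistarelli, Montanari and Rossi 1997). A *continuous t-norm* is a continuous, monotone, associative and commutative operation $\otimes$ on $[0,1]$ with unit 1. Each one gives a c-semiring $\langle[0,1],\max,\otimes,0,1\rangle$.

**Definition 2 (Subsumption).** An interpretation $\mathcal I$ consists of a nonempty set $\Delta$ and functions $A^{\mathcal I}:\Delta\to[0,1]$ and $r^{\mathcal I}:\Delta^2\to[0,1]$. It extends to concepts by $\top^{\mathcal I}(x)=1$ and
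$$(C\sqcap D)^{\mathcal I}(x)=C^{\mathcal I}(x)\otimes D^{\mathcal I}(x),\qquad (\exists r.C)^{\mathcal I}(x)=\sup_y\; r^{\mathcal I}(x,y)\otimes C^{\mathcal I}(y).$$
It satisfies $C\sqsubseteq_a D$ if $a\otimes C^{\mathcal I}(x)\le D^{\mathcal I}(x)$ for all $x$. We write $\mathcal T\models_\otimes C\sqsubseteq_a D$ if every model of $\mathcal T$ satisfies $C\sqsubseteq_a D$. The *subsumption problem* is to decide this relation.

An interpretation is *witnessed* for a set of concepts if the supremum is always attained for the existential restrictions in that set (cf. Hájek 2005).

**Instances.** The **minimum** gives the fuzzy c-semiring, and it is the only idempotent t-norm. The **product**, denoted $\Pi$, gives the probabilistic c-semiring. The **Łukasiewicz** t-norm, denoted Ł, is $\max(0,u+v-1)$.

The last two are conveniently described by *costs*. The cost of a value $v$ is $-\log v$ for $\Pi$ and $1-v$ for Ł. Costs lie in $[0,\Lambda]$, where $\Lambda=\infty$ for $\Pi$ and $\Lambda=1$ for Ł. Write $\|C\|_x$ and $\|r\|_{xy}$ for the costs of $C^{\mathcal I}(x)$ and $r^{\mathcal I}(x,y)$. Then
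$$\|C\sqcap D\|_x=\min(\Lambda,\|C\|_x+\|D\|_x),\qquad \|\exists r.C\|_x=\inf_y\min(\Lambda,\|r\|_{xy}+\|C\|_y).$$
The inclusion $C\sqsubseteq D$ says that $\|D\|_x\le\|C\|_x$ for all $x$.

These instances generate all others (Mostert and Shields 1957). The non-idempotent elements of a continuous t-norm form a union of disjoint open intervals $(p,q)$ with idempotent endpoints. Each *component* $[p,q]$ is isomorphic to $\Pi$ or to Ł by an increasing bijection. Moreover, $p\otimes v=\min(p,v)$ for every idempotent $p$ and every $v$.

## 3 Product EL as a Calculus of Soft Inclusions

### 3.1 Promotion for existential restrictions

In the system of Pimentel, Olarte and Nigam, a conclusion drawn from hypotheses labelled $a_1,\dots,a_m$ can be promoted to the label $a$ only if $a\le a_1\times\dots\times a_m$. In EL the label of a modality is the value $\rho$ of a role. Passing from $n$ existential restrictions to $m$ of them requires $\rho^n\le\rho\times\dots\times\rho$, with $m$ factors on the right. This holds for all $\rho\in[0,1]$ exactly when $m\le n$.

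From now on we identify concepts up to associativity and commutativity of $\sqcap$ and the unit law for $\top$. A concept is then a multiset of *atoms*, that is, of names and existential restrictions.

**Definition 3 (The system SEL).** We write $\mathcal T\vdash C\sqsubseteq_a D$ if the inclusion is derivable by the following rules.
$$\frac{}{C\sqsubseteq_a D}\;(\mathrm{Ax}),\ \text{provided }(C\sqsubseteq_a D)\in\mathcal T \qquad\qquad \frac{}{C\sqcap D\sqsubseteq_1 C}\;(\mathrm W)$$
$$\frac{C\sqsubseteq_a D\qquad C'\sqsubseteq_b D'}{C\sqcap C'\sqsubseteq_{ab}D\sqcap D'}\;(\sqcap)\qquad\qquad \frac{C\sqsubseteq_a D\qquad D\sqsubseteq_b E}{C\sqsubseteq_{ab}E}\;(\mathrm{Cut})$$
$$\frac{C^n\sqsubseteq_a D_1\sqcap\dots\sqcap D_m}{(\exists r.C)^n\sqsubseteq_a \exists r.D_1\sqcap\dots\sqcap\exists r.D_m}\;(\mathrm{Prom}),\ \text{provided } m\le n.$$

Identity is the case $D=\top$ of (W). There is no contraction. From $A\sqsubseteq_{0.9}B$ and $A\sqsubseteq_{0.5}B'$ we derive $A^2\sqsubseteq_{0.45}B\sqcap B'$, and both copies of $A$ are needed.

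### 3.2 Logical reading of derivations

Consider $\mathcal T=\{A\sqsubseteq B,\ A\sqcap B\sqsubseteq B\sqcap D\}$. For every $n$ we can derive
$$A^{n+1}\sqsubseteq B\sqcap A^n\sqsubseteq B\sqcap D^n\sqsubseteq D^n .$$
Taking $n$-th roots and letting $n$ grow gives $\mathcal T\models_\Pi A\sqsubseteq D$. Every valid subsumption arises from such a limit.

**Theorem 1 (Adequacy).** $\mathcal T\models_\Pi C\sqsubseteq_a D$ if and only if, for every rational $\varepsilon\in(0,1)$, there are integers $n\ge1$ and $0\le m\le\varepsilon n$ and a level $b\ge((1-\varepsilon)a)^n$ such that
$$\mathcal T\vdash C^{n+m}\sqsubseteq_b D^n .$$

The proof is in Appendix A.

**Corollary 2.** Subsumption is in $\Pi^0_2$ for $\Pi$ and for Ł.

*Proof.* For $\Pi$, the condition in Theorem 1 has the form "for every $\varepsilon$ there is a derivation with a decidable property".

For Ł, translate $C\sqsubseteq_a D$ into the sentence $\forall x\,(\bar a\mathbin{\&}C(x)\to D(x))$ of rational Pavelka predicate logic. In that logic, a sentence $\varphi$ has value 1 in all $[0,1]$-valued models of a theory iff the theory proves $\bar q\to\varphi$ for every rational $q<1$ (Hájek 1998, Section 5.4). ∎

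## 4 Computing with Soft Inclusions

### 4.1 Idempotent levels

Under the minimum, $C^n$ and $C$ have the same value for $n\geq 1$, so inclusions cannot count. For crisp TBoxes, subsumption then coincides with classical subsumption (Appendix C).

### 4.2 Non-idempotent levels

Now take the product and the two axioms $A\sqsubseteq\exists r.B$ and $\exists r.B^2\sqsubseteq A^2$. They close a cycle
$$A^2\sqsubseteq(\exists r.B)^2\sqsubseteq\exists r.B^2\sqsubseteq A^2,$$
whose middle step is (Prom) with $n=2$ and $m=1$. Suppose that $A^{\mathcal I}(x)>0$, that $y$ witnesses $\exists r.B$ at $x$, and that $\rho=r^{\mathcal I}(x,y)$. Then
$$A^{\mathcal I}(x)^2\le\rho^2B^{\mathcal I}(y)^2\le\rho\,B^{\mathcal I}(y)^2\le A^{\mathcal I}(x)^2 .$$
The slack in the side condition forces $\rho=1$, and so $B^{\mathcal I}(y)=A^{\mathcal I}(x)$. With more copies, the same cycle sends several values to a single successor. We use it to evaluate a polynomial.

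Let $W_1,W_2,\dots$ be a standard enumeration of the recursively enumerable sets of positive integers. The set $\{e: W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete (Soare 1987, Chapter IV). By the Davis–Putnam–Robinson–Matiyasevich theorem (Davis 1973), there is an integer polynomial $P(z_1,\dots,z_\ell)$ such that
$$k\in W_e\iff P(e,k,z_3,\dots,z_\ell)=0\ \text{ for some positive integers } z_3,\dots,z_\ell .$$
Write $1+P^2=Q^+-Q^-$, where $Q^+$ and $Q^-$ have natural coefficients and no common monomial. Let $\mathcal M$ be the set of monomials of degree at most $\deg P^2$.

We use one role $r$ and the concept names $X_\mu$ (for $\mu\in\mathcal M$), $H$, $S$ and $Z_0,\dots,Z_\ell$. We also fix the following notation.

- $U$ is $X_\mu$ for the constant monomial $\mu=1$.
- $\exists_iC$ abbreviates $\exists r.(Z_i\sqcap C)$.
- For a polynomial $R=\sum_\mu c_\mu\mu$ with natural coefficients, $[R]$ is the conjunction of the concepts $X_\mu^{c_\mu}$.
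- $\mu^{+i}$ is the polynomial obtained from $\mu$ by substituting $z_i+1$ for $z_i$.

**Definition 4 (The TBox $\mathcal T^*$).** For $0\le i\le\ell$, define concepts $F_i(Y)$ by the table below, and let $\mathcal Y_i$ be the set of names $Y$ for which $F_i(Y)$ is defined.

| | $Y=X_\mu$ | $Y=H$ | $Y=S$ |
|---|---|---|---|
| $i=0$ | $U^2$ | $U^2$ | undefined |
| $i=1$ | $[\mu^{+1}]^2$ | $H^2$ | undefined |
| $i=2$ | $[\mu^{+2}]^2$ | $H$ | $S^2$ |
| $i\ge3$ | $[\mu^{+i}]^2$ | $H^2$ | $S^2$ |

Choose an even number $N=2M$ such that each $F_i(Y)$ has at most $N$ conjuncts. Put $h=|\mathcal M|+3$, so that $h>|\mathcal Y_i|$ for all $i$. The TBox $\mathcal T^*$ consists of the following inclusions, for all $i$ and all $Y\in\mathcal Y_i$:
$$\begin{aligned}
&\text{(T1)}&& \textstyle\sqcap_{Y\in\mathcal Y_i}F_i(Y)\ \sqsubseteq\ \exists_i\big(\sqcap_{Y\in\mathcal Y_i}Y^N\big)\\
&\text{(T2)}&& \exists_i\,Y^{hN}\ \sqsubseteq\ F_i(Y)^h\\
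&\text{(T3)}&& U^2\ \sqsubseteq\ S\\
&\text{(T4)}&& [Q^+]\sqcap H\ \sqsubseteq\ [Q^-]\sqcap S .
\end{aligned}$$
Finally, choose an integer $K$ such that the left sides of (T1) and (T4) and the right sides of (T2) have at most $K/2$ conjuncts. For $e\ge1$ let
$$D_e=\exists_0\underbrace{\exists_1\cdots\exists_1}_{e-1}\,S^{KM^e}.$$

The intended reading is that an element stores a tuple $z$ at some scale $\tau$: the cost of $X_\mu$ is $\tau\mu(z)$ and the cost of $H$ is $\tau2^{1-z_2}$. Axioms (T1) and (T2) create successors that reset $z$ (for $i=0$) or increment $z_i$ (for $i\geq1$). Axiom (T4) bounds the cost of $S$ by $\tau(1+P(z)^2+2^{1-z_2})$. With $z_1=e$, the factor in parentheses has infimum 1 exactly when $W_e$ is infinite.

**Theorem 3 (Lower bound).** For $\otimes\in\{\Pi,\text{Ł}\}$ and every $e\ge1$,
$$\mathcal T^*\models_\otimes U^K\sqsubseteq D_e\iff W_e\text{ is infinite}.$$
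The equivalence remains true if models are required to be witnessed for all concepts, or to have $\{0,1\}$-valued roles, or both.

**Theorem 4 (Dichotomy).** Let $\otimes$ be a continuous t-norm. Subsumption at level 1 with respect to crisp TBoxes is decidable in polynomial time if $\otimes$ is the minimum. Otherwise it is $\Pi^0_2$-complete, already for the fixed TBox $\mathcal T^*$. For $\Pi$ and Ł, subsumption with arbitrary rational levels is also $\Pi^0_2$-complete.

The proofs are in Appendices B and C. If the TBox may vary, hardness holds for subsumption between concept names: add $A\sqsubseteq U^K$ and $D_e\sqsubseteq B$ for fresh $A,B$, and ask whether $A\sqsubseteq B$.

### 4.3 Axiomatizability and best levels

By Theorem 4, neither the valid nor the invalid subsumptions of product EL are recursively enumerable. Hence no effective finitary calculus can replace the limit in Theorem 1. Asking for a lower level does not help either.

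**Corollary 5.** For every fixed level $a$, the problem $\mathcal T^*\models_\Pi C\sqsubseteq_a D$ is $\Pi^0_2$-complete. No algorithm approximates the supremum of the entailed levels (taken to be 0 if there are none) with error below $1/2$.

*Proof.* Raising all values to a power $\lambda>0$ preserves models of a crisp TBox. If $D^{\mathcal I}(x)<C^{\mathcal I}(x)$, then $D^{\mathcal I}(x)^\lambda<a\,C^{\mathcal I}(x)^\lambda$ for large $\lambda$. So $\mathcal T^*$ entails an inclusion either at all levels or at none. Now apply Theorem 4. ∎

Reading $\sqcap$ as strong conjunction, $\exists r$ as $\Diamond$ and $\sqsubseteq$ as implication turns crisp subsumption into global modal consequence from finitely many premises.

**Corollary 6.** Global consequence is $\Pi^0_2$-complete in Łukasiewicz modal logic and $\Pi^0_2$-hard in product modal logic. This holds for both $[0,1]$-valued and $\{0,1\}$-valued accessibility relations.

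*Proof.* Hardness is Theorem 3. Membership for Ł follows by the first-order translation, as in Corollary 2. In the two-valued case add the premise $\forall x\forall y\,(r(x,y)\vee\neg r(x,y))$. ∎

## 5 Concluding Remarks

We have shown that subsumption in product EL is $\Pi^0_2$-complete, and that idempotency is the exact boundary of decidability for EL over continuous t-norms. Both bounds for the product can be phrased in terms of one promotion rule, whose side condition counts the uses of a role.

**Related Work.** The closest results are those of Borgwardt and Peñaloza (2013) and of Borgwardt, Cerami and Peñaloza (2015, 2017). They prove coNP-hardness, ExpTime-hardness and finally undecidability for fuzzy EL. All these lower bounds rely on a Łukasiewicz component. Theorem 4 removes that assumption and also determines the degree of the Łukasiewicz case.

For richer fuzzy description logics, undecidability was proved by Baader and Peñaloza (2011), Cerami and Straccia (2013), and Borgwardt, Distel and Peñaloza (2015). The strategy of transferring values to successors comes from these papers, which use value restrictions, negation or implication for the transfer. None of these constructors is available in EL. Vidal (2022) proved that global Łukasiewicz and product modal logics are undecidable and not recursively axiomatizable. Corollary 6 strengthens this to $\Pi^0_2$-hardness, using only implications between formulas built from strong conjunction and $\Diamond$.

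Guarding promotion by a semiring product is the idea of Pimentel, Olarte and Nigam (2014). Rule (Prom) is also a relative of the counting rule for $\Box$ in the real-valued modal logic of Diaconescu, Metcalfe and Schnüriger (2018). Linear programming duality was used for modal completeness by Kupke and Pattinson (2010). Completeness in the limit is familiar from Pavelka logic (Hájek 1998) and from Łukasiewicz modal logic (Hansoul and Teheux 2013). Evaluating a Diophantine polynomial by linear updates is a classical technique for weighted automata (Salomaa and Soittola 1978).

**Future Work.** The TBox $\mathcal T^*$ is cyclic and has conjunctions on the right of inclusions. It would be useful to know how far these features must be restricted to regain decidability. Our countermodels are infinite, so the proof does not settle subsumption over finite models. We also leave open whether product modal logic, with its discontinuous implication, lies in $\Pi^0_2$.

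## Appendix A. Adequacy Theorem

Throughout this appendix the t-norm is the product.

### A.1 Soundness

The first four rules are clearly sound. For (Prom), fix $x,y$ and put $\rho=r^{\mathcal I}(x,y)$. The premise and $m\le n$ give
$$a\,(\rho\,C^{\mathcal I}(y))^n\le\rho^n\prod_iD_i^{\mathcal I}(y)\le\prod_i\rho\,D_i^{\mathcal I}(y)\le\prod_i(\exists r.D_i)^{\mathcal I}(x).$$
Taking the supremum over $y$ gives the conclusion.

Now assume the condition of Theorem 1. In a model of $\mathcal T$, soundness and $n$-th roots give $(1-\varepsilon)\,a\,C^{\mathcal I}(x)^{1+\varepsilon}\le D^{\mathcal I}(x)$. Letting $\varepsilon\to0$ proves $\mathcal T\models_\Pi C\sqsubseteq_a D$.

### A.2 Completeness

Let $\Phi$ be the finite set of atoms occurring at any depth in $\mathcal T$, $C$ and $D$. In this subsection, all concepts named are conjunctions of members of $\Phi$.

For a real $\kappa\ge0$, write $F\vdash_\kappa G$ if $\mathcal T\vdash F\sqsubseteq_bG$ for some $b$ with $-\log b\le\kappa$. A *valuation* is a map $w:\Phi\to[0,\infty]$, extended additively to conjunctions. It is *coherent* if $F\vdash_\kappa G$ always implies $w(G)\le w(F)+\kappa$. The zero valuation is coherent.

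A concept $F$ is *$E$-bounded* if $E^j\vdash_\kappa F$ for some $j\ge1$ and some $\kappa$. By (W), $(\sqcap)$ and (Cut), this holds iff all conjuncts of $F$ are $E$-bounded atoms. The concept $E$ is itself $E$-bounded. If $F$ is $E$-bounded and $F\vdash_\kappa G$, then $G$ is $E$-bounded.

**Lemma A.1.** Let $D_1,\dots,D_s$ be $E$-bounded, and let $c\ge0$ and $c_1,\dots,c_s$ be reals. Then at least one of the following holds.

1. There are a real $\rho\ge0$ and a coherent $w$, finite exactly on the $E$-bounded atoms, such that $\rho+w(E)\le c$ and $\rho+w(D_i)\ge c_i$ for all $i$.
2. There are naturals $\beta,\gamma_1,\dots,\gamma_s$ and a real $\kappa\ge0$ such that
$$\textstyle\sum_i\gamma_i\le\beta,\qquad E^\beta\vdash_\kappa D_1^{\gamma_1}\sqcap\dots\sqcap D_s^{\gamma_s},\qquad \kappa+\beta c<\sum_i\gamma_ic_i .$$

*Proof.* Take real unknowns $\rho$ and $w(Y)$, one for each $E$-bounded atom $Y$. Consider the linear inequalities

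- (a) $w(F)-w(G)+\kappa\ge0$, whenever $F,G$ are $E$-bounded and $F\vdash_\kappa G$;
- (b) $\rho\ge0$;
- (c) $c-\rho-w(E)\ge0$;
- (d) $\rho+w(D_i)-c_i\ge0$, for each $i$.

Since $Y\vdash_0\top$, the family (a) includes $w(Y)\ge0$.

Suppose the system has a solution, and extend $w$ by $\infty$ to the other atoms. Let $F\vdash_\kappa G$. Either $w(F)=\infty$, or both concepts are $E$-bounded and (a) applies. So $w$ is coherent and alternative 1 holds.

Suppose there is no solution. For each unknown $w(Y)$, the family (a) contains bounds $0\le w(Y)\le j\,w(E)+\kappa$. Together with (b) and (c), these finitely many inequalities define a compact set. Hence some finite subsystem has no solution. By Farkas' lemma, a nonnegative combination of its left sides is a negative constant. The multipliers can be taken to be integers, because the unknowns have integer coefficients.

Let $\beta$ and $\gamma_i$ be the multipliers of (c) and (d), and put $B=D_1^{\gamma_1}\sqcap\dots\sqcap D_s^{\gamma_s}$. Rule $(\sqcap)$ combines the instances of (a), with their multiplicities, into one judgment $F\vdash_\kappa G$ between $E$-bounded concepts. Comparing the coefficients of $\rho$, the coefficients of $w$ and the constants gives, respectively,
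$$\textstyle\sum_i\gamma_i\le\beta,\qquad F\sqcap B=G\sqcap E^\beta,\qquad \kappa+\beta c<\sum_i\gamma_ic_i .$$
Therefore $G\sqcap E^\beta\vdash_\kappa G\sqcap B$. By induction, $G\sqcap E^{n\beta}\vdash_{n\kappa}G\sqcap B^n$ for every $n$. Choose $j$ and $\kappa'$ with $E^j\vdash_{\kappa'}G$. Then
$$E^{n\beta+j}\vdash_{n\kappa+\kappa'}B^n .$$
For large $n$ we have $n\kappa+\kappa'+(n\beta+j)c<n\sum_i\gamma_ic_i$. So alternative 2 holds with $n\beta+j$, $n\gamma_i$ and $n\kappa+\kappa'$. ∎

**Lemma A.2.** There is a model of $\mathcal T$ whose elements are the coherent valuations and in which $\|F\|_v=v(F)$ for all $F$ and $v$.

*Proof.* Put $\|A\|_v=v(A)$ for names $A\in\Phi$. Let $\|r\|_{vw}$ be the least $\rho\in[0,\infty]$ such that $\rho+w(F)\ge v(\exists r.F)$ for all $\exists r.F\in\Phi$.

We prove the equation by induction on concepts. Only the case $\exists r.E$ needs an argument. Put $c=v(\exists r.E)$. The definition of $\|r\|$ and the induction hypothesis give $\|\exists r.E\|_v\ge c$. For the reverse inequality we may assume $c<\infty$.

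Let $D_1,\dots,D_s$ list the $E$-bounded concepts with $\exists r.D_i\in\Phi$, and put $c_i=v(\exists r.D_i)$. From $E^j\vdash_\kappa D_i$, rule (Prom) gives $(\exists r.E)^j\vdash_\kappa\exists r.D_i$. So each $c_i$ is finite, and Lemma A.1 applies.

In alternative 2, the inequality $\sum_i\gamma_i\le\beta$ is exactly the side condition of (Prom). We would obtain
$$(\exists r.E)^\beta\vdash_\kappa(\exists r.D_1)^{\gamma_1}\sqcap\dots\sqcap(\exists r.D_s)^{\gamma_s}.$$
Coherence of $v$ would then give $\sum_i\gamma_ic_i\le\beta c+\kappa$, a contradiction.

Thus alternative 1 provides $\rho$ and $w$. If $\exists r.F\in\Phi$ and $F$ is not among the $D_i$, then $w(F)=\infty$. Hence $\|r\|_{vw}\le\rho$, and $\|\exists r.E\|_v\le\rho+w(E)\le c$.

Finally, the interpretation satisfies $\mathcal T$ by (Ax) and coherence. ∎

**Proof of Theorem 1.** One direction was proved in Section A.1. Assume $\mathcal T\models_\Pi C\sqsubseteq_aD$ and put $\alpha=-\log a$. By Lemma A.2,
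$$w(D)\le w(C)+\alpha\quad\text{for every coherent }w.\tag{$*$}$$

Apply Lemma A.1 with $E=C$, $s=0$ and $c=0$. Alternative 2 is impossible. So some coherent $w$ has $w(C)=0$ and is finite only on $C$-bounded atoms. By $(*)$, $D$ is $C$-bounded.

Given $\varepsilon$, put $\eta=-\log(1-\varepsilon)$ and $c=(\alpha+\eta)/\varepsilon$. Apply Lemma A.1 with $E=C$, $s=1$, $D_1=D$ and $c_1=c+\alpha+\eta$. Alternative 1 would give $w(C)<\infty$ and $w(D)\ge w(C)+\alpha+\eta$, contradicting $(*)$. So alternative 2 holds. With $n=\gamma_1$ and $m=\beta-\gamma_1\ge0$, it reads
$$C^{n+m}\vdash_\kappa D^n,\qquad \kappa+mc<n(\alpha+\eta).$$
Hence $n\ge1$ and $m<\varepsilon n$. Also $\kappa<n(\alpha+\eta)$, so the derivation has level greater than $((1-\varepsilon)a)^n$. ∎

## Appendix B. The Lower Bound

### B.1 Witnessed models

**Lemma B.1.** Let $\otimes$ be a continuous t-norm. Let $\Psi$ be a finite set of concepts, closed under subconcepts, that contains $C$, $D$ and the concepts of $\mathcal T$. If $\mathcal T\not\models_\otimes C\sqsubseteq_aD$, then there is a countermodel that is witnessed for $\Psi$.

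*Proof.* Let $\mathcal I$ be a countermodel and put $\mathrm{tp}(x)=(E^{\mathcal I}(x))_{E\in\Psi}$. We define an interpretation $\mathcal J$. Its domain is the closure of the set of these vectors in $[0,1]^\Psi$, and $A^{\mathcal J}(u)=u(A)$.

For a role $r$, let $R$ be the closure of the set of triples $(\mathrm{tp}(x),r^{\mathcal I}(x,y),\mathrm{tp}(y))$. For any $u,v$ in the domain, the set $\{\rho:(u,\rho,v)\in R\}$ is nonempty and compact. Let $r^{\mathcal J}(u,v)$ be its maximum.

By continuity, every $u$ respects $\top$, $\sqcap$ and the inequalities of $\mathcal T$. Continuity also gives $r^{\mathcal J}(u,v)\otimes v(E)\le u(\exists r.E)$ for all $\exists r.E\in\Psi$.

For each $u$, some $v$ attains equality. Indeed, choose $x_n$ with $\mathrm{tp}(x_n)\to u$, and choose $y_n$ within $1/n$ of the supremum for $\exists r.E$ at $x_n$. The corresponding triples have a subsequence converging to some $(u,\rho,v)\in R$, and $\rho\otimes v(E)=u(\exists r.E)$.

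By induction, $E^{\mathcal J}(u)=u(E)$ for all $E\in\Psi$. So $\mathcal J$ is a witnessed countermodel. ∎

### B.2 Transfer of costs

Let $\otimes$ now be $\Pi$ or Ł. When $\Lambda=\infty$, a bound such as "less than $\Lambda/K$" simply means "finite".

**Lemma B.2.** Consider a model of $\mathcal T^*$ that is witnessed for the concepts of $\mathcal T^*$, and fix $i$. Suppose that every name occurring in the concepts $F_i(Y)$ has cost less than $2\Lambda/K$ at $x$. Then there is an element $y$ with
$$\|r\|_{xy}=\|Z_i\|_y=0,\qquad \|Y\|_y=\|F_i(Y)\|_x/N\quad\text{for all }Y\in\mathcal Y_i .$$

*Proof.* Put $u_Y=\|F_i(Y)\|_x$. By the choice of $K$, no truncation occurs at $x$ in the left side of (T1) or the right sides of (T2). Their costs are $\sum_Yu_Y$ and $hu_Y$, all less than $\Lambda$.

Let $y$ witness the right side of (T1). Put $\rho=\|r\|_{xy}+\|Z_i\|_y$ and $c_Y=N\|Y\|_y$. Axioms (T1) and (T2) give
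$$\rho+\sum_Yc_Y\le\sum_Yu_Y,\qquad hu_Y\le\rho+hc_Y .$$
In particular $\rho$ is finite. Summing the second family and using the first inequality gives $h\rho\le|\mathcal Y_i|\,\rho$. Since $h>|\mathcal Y_i|$, we get $\rho=0$. Now $c_Y\ge u_Y$ for every $Y$ and $\sum_Yc_Y\le\sum_Yu_Y$, so $c_Y=u_Y$. ∎

Say that an element *encodes* $(z,\tau)$ if $X_\mu$ has cost $\tau\mu(z)$ there for every $\mu\in\mathcal M$, and $H$ has cost $\tau2^{1-z_2}$. Write $\mathbf 1=(1,\dots,1)$, and write $z^{+i}$ for $z$ with its $i$-th entry incremented. Suppose that, for every $Y\in\mathcal Y_i$, the cost $\|Y\|_y$ is the sum of the costs at $x$ of the conjuncts of $F_i(Y)$, divided by $N$. Definition 4 then gives the following facts.

- **(S1)** If $i=0$ and $\|U\|_x=\tau$, then $y$ encodes $(\mathbf 1,\tau/M)$.
- **(S2)** If $i\ge1$ and $x$ encodes $(z,\tau)$, then $y$ encodes $(z^{+i},\tau/M)$.
- **(S3)** If $i\ge2$, then $\|S\|_y=\|S\|_x/M$.
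- **(S4)** For $Y\in\mathcal Y_i$, the cost $\|Y\|_y$ is at most the largest cost at $x$ of a name in $F_i(Y)$.

### B.3 Proof of Theorem 3

*Suppose that $W_e$ is infinite.* By Lemma B.1, it suffices to consider a model witnessed for the concepts of $\mathcal T^*$. Fix $x$ and put $t=\|U\|_x$. If $Kt\ge\Lambda$, then $U^K$ has value 0 at $x$ and there is nothing to prove. Assume $t<\Lambda/K$.

Apply Lemma B.2 at $x$ with $i=0$. By (S4), the names $X_\mu$ and $H$ have cost at most $t$ at the resulting element. By (T3), $S$ has cost at most $2t$ there. So the lemma applies again, with any $i$, and the same bounds persist after every further application.

After the step with $i=0$, take $e-1$ steps with $i=1$. By (S1) and (S2), we reach an element $y$ that encodes $((e,1,\dots,1),\tau)$, where $\tau=tM^{-e}$. Put $s=\|S\|_y$. The roles and markers along this path have cost 0, so
$$\|D_e\|_x\le KM^es .$$

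Let $k\in W_e$, and choose $z=(e,k,z_3,\dots,z_\ell)$ with $P(z)=0$. From $y$, take $z_i-1$ steps with each $i\ge2$, say $n$ steps in all. By (S2) and (S3), the final element encodes $(z,\tau M^{-n})$, and $S$ has cost $sM^{-n}$ there.

At this element the left side of (T4) has cost less than $\Lambda$, by the choice of $K$. Hence neither side is truncated. Multiplying (T4) by $M^n$ gives
$$\tau Q^-(z)+s\le\tau Q^+(z)+\tau2^{1-k}.$$
Since $Q^+(z)-Q^-(z)=1$, this says $s\le\tau(1+2^{1-k})$. As $k$ can be arbitrarily large, $s\le\tau$. Therefore
$$\|D_e\|_x\le KM^e\tau=Kt=\|U^K\|_x .$$

*Suppose that $W_e$ is finite.* Choose an upper bound $k_0\ge1$ for $W_e$. Put $\eta=2^{1-k_0}$ and $t=1/(2K)$.

The domain of the countermodel is the set of words over $\{0,\dots,\ell\}$. The role $r$ has value 1 on the pairs $(u,ui)$ and 0 elsewhere. The name $Z_i$ has value 1 on words ending in $i$ and 0 elsewhere. Thus the value of $\exists_iF$ at $u$ is the value of $F$ at $ui$. The role is two-valued and finitely branching, so all suprema are attained.

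Let $z(u)=\mathbf 1$ if $u$ is empty or ends in 0, and let $z(ui)=z(u)^{+i}$ for $i\ge1$. Put $\tau(u)=tM^{-|u|}$, and let $u$ encode $(z(u),\tau(u))$. Call $u$ *special* if it belongs to $0\,1^{e-1}\{2,\dots,\ell\}^*$, and set
$$\|S\|_u=\begin{cases}(1+\eta)\,\tau(u)&\text{if $u$ is special,}\\ \tau(u)&\text{otherwise.}\end{cases}$$

For $i\ge2$, the word $ui$ is special iff $u$ is. It follows that, for all $u$, $i$ and $Y\in\mathcal Y_i$, the number $N\|Y\|_{ui}$ is the sum of the costs at $u$ of the conjuncts of $F_i(Y)$. By (S4) and induction, the costs of $X_\mu$ and $H$ are at most $t$, and those of $S$ are at most $2t$. So they are legitimate costs for both t-norms.

We check the axioms before truncation, which suffices because truncation is monotone. Axioms (T1) and (T2) hold with equality. Axiom (T3) holds because $\eta\le1$. Axiom (T4) amounts to
$$\|S\|_u/\tau(u)\le1+P(z)^2+2^{1-z_2},\qquad\text{where } z=z(u).$$
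This is clear if $u$ is not special. If $u$ is special, then $z_1=e$ and there are two cases.

- If $P(z)\ne0$, then $P(z)^2\ge1\ge\eta$.
- If $P(z)=0$, then $z_2\in W_e$, and so $2^{1-z_2}\ge\eta$.

We have therefore built a model of $\mathcal T^*$. At the empty word,
$$\|U^K\|=\tfrac12,\qquad \|D_e\|=KM^e(1+\eta)\,tM^{-e}=\tfrac12(1+\eta)>\tfrac12 .$$
So $U^K\sqsubseteq D_e$ fails.

The first half of the proof covers all models, and this countermodel belongs to each of the restricted classes in the statement. The theorem therefore holds for those classes as well. ∎

## Appendix C. Continuous T-Norms

Call $f:[0,1]\to[0,1]$ a *morphism* from $\otimes$ to $\otimes'$ if it is monotone, $f(1)=1$, and $f(u\otimes v)=f(u)\otimes'f(v)$.

Let $\mathcal I$ be a model of a crisp TBox $\mathcal T$, witnessed for a set $\Psi$ as in Lemma B.1. Apply $f$ to the values of all names and roles. Monotone maps preserve attained suprema, so each $E\in\Psi$ now takes the value $f(E^{\mathcal I}(x))$. The result is a $\otimes'$-model of $\mathcal T$. It refutes $C\sqsubseteq D$ whenever $f(D^{\mathcal I}(x))<f(C^{\mathcal I}(x))$ for some $x$.

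**Lemma C.1.** Let $\mathcal T$ be crisp.

1. $\mathcal T\models_{\min}C\sqsubseteq D$ iff the subsumption holds classically.
2. If $\otimes$ is not the minimum, then $\mathcal T\models_\otimes C\sqsubseteq D$ iff $\mathcal T\models_{\otimes'}C\sqsubseteq D$ for every $\otimes'\in\{\Pi,\text{Ł}\}$ that is isomorphic to a component of $\otimes$.

*Proof.* Take a witnessed $\otimes$-countermodel and an element $x$ with $v=D^{\mathcal I}(x)<u=C^{\mathcal I}(x)$.

Suppose first that some idempotent $p$ satisfies $v<p\le u$. The characteristic function of $[p,1]$ is a morphism with values in $\{0,1\}$, and it separates $v$ from $u$. It yields a classical countermodel, which is a countermodel for every t-norm. For the minimum this case always applies, with $p=u$. This proves item 1.

Otherwise $u$ lies in the interior of a component $[p,q]$, and $p\le v$. Consider $\pi(y)=\min(\max(y,p),q)$. It satisfies $\pi(y\otimes y')=\pi(y)\otimes\pi(y')$, by the following cases.

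- If one argument is at most $p$, both sides equal $p$.
- If both arguments are at least $q$, both sides equal $q$.
- If one argument lies in $[p,q]$ and the other is at least $q$, both sides equal the former.
- If both arguments lie in $[p,q]$, so does their product.

Composing $\pi$ with the isomorphism from $[p,q]$ onto $\Pi$ or Ł gives a morphism that separates $v$ from $u$. Since $\otimes$ has at least one component, the two cases together prove the implication from right to left in item 2.

Conversely, let $\iota:[0,1]\to[p,q]$ be an isomorphism from $\otimes'$ onto a component. Put $f(y)=\iota(y)$ for $y<1$ and $f(1)=1$. This is a strictly increasing morphism from $\otimes'$ to $\otimes$. It maps a witnessed $\otimes'$-countermodel to a $\otimes$-countermodel. ∎

**Proof of Theorem 4.** For the minimum, use Lemma C.1(1) and the polynomial algorithm for classical EL (Baader, Brandt and Lutz 2005).

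For any other continuous t-norm, Lemma C.1(2) and Corollary 2 express the problem as an intersection of at most two $\Pi^0_2$ sets. By Lemma C.1(2) and Theorem 3, $\mathcal T^*\models_\otimes U^K\sqsubseteq D_e$ holds iff $W_e$ is infinite. Since $D_e$ is computable from $e$, the problem is $\Pi^0_2$-complete.

The claim about arbitrary levels follows from Corollary 2 and Theorem 3. ∎
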